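# When are the stable categories of Gorenstein projective and Gorenstein injective modules equivalent?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the Gorenstein projective and Gorenstein injective model structures of a Noether algebra are Quillen equivalent as soon as a closed set containing its singular locus has a dualizing complex. We also prove that this condition on the closed set is necessary for linear equivalences to exist for all such algebras. In particular, the equivalence holds for every local ring with an isolated singularity. On the other hand, we construct a one-dimensional Cohen–Macaulay local ring whose two stable categories are not triangle equivalent.

## 1. Introduction

For a ring or abelian category $\Lambda$, let $\mathcal P(\Lambda)$ and $\mathcal I(\Lambda)$ be the stable categories of Gorenstein projective and Gorenstein injective objects. Dalezios, Estrada and Holm [DEH] asked when they are triangle equivalent; see also the introduction of [BGH].

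### Previous results

- A *Sharp–Foxby adjunction* gives a Quillen equivalence inducing $\mathcal P\simeq\mathcal I$ [DEH, Theorem A]. The examples on module categories given there come from dualizing modules.
- For noetherian rings with a dualizing complex, $\mathcal P\simeq\mathcal I$ by Iyengar–Krause [IK] and Zheng–Huang [ZH].
- Estrada–Gillespie [EG] obtained a zigzag of Quillen equivalences for semiseparated noetherian schemes with a dualizing complex, using Gorenstein flat sheaves.
- The equivalence also holds for rings of finite Gorenstein weak global dimension [WE] and for virtually Gorenstein rings [DEH, Remark 3.13].

These are all sufficient conditions. I know of no earlier converse, and of no earlier commutative noetherian ring for which the equivalence fails.

### New results

Throughout, commutative base rings are noetherian of finite Krull dimension. A *Noether $R$-algebra* is a module-finite $R$-algebra $\Lambda$. Put
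$$\operatorname{Sing}\Lambda=\{\mathfrak p\in\operatorname{Spec}R:\operatorname{gl.dim}\Lambda_{\mathfrak p}=\infty\}.$$
Let $\Lambda_n(S)$ be the path algebra over $S$ of the oriented $n$-cycle, modulo paths of length two. Thus $\Lambda_1(S)=S[\varepsilon]$ with $\varepsilon^2=0$.

**Theorem A.** *Let $\mathfrak a$ be a proper ideal of $R$. Suppose $S=R/\sqrt{\mathfrak a}$ has $r$ minimal primes, and fix $n>r(2\dim S+1)$. The following are equivalent.*

1. *$R/\mathfrak a$ has a dualizing complex.*
2. *For every Noether $R$-algebra $\Lambda$ with $\operatorname{Sing}\Lambda\subseteq V(\mathfrak a)$, the Gorenstein projective and Gorenstein injective model structures on $\operatorname{Mod}\Lambda$ are joined by a zigzag of Quillen equivalences inducing an $R$-linear triangle equivalence $\mathcal P(\Lambda)\simeq\mathcal I(\Lambda)$.*
3. *There is an $R$-linear triangle equivalence $\mathcal P(\Lambda_n(S))\simeq\mathcal I(\Lambda_n(S))$.*

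For Noether algebras over a ring with a dualizing complex, the known result is (1)⇒(2) with $\mathfrak a=0$. Taking $\mathfrak a$ maximal removes the duality hypothesis altogether.

**Corollary B.** *Let $(R,\mathfrak m,k)$ be local and $\operatorname{Sing}\Lambda\subseteq\{\mathfrak m\}$. Then $\operatorname{Hom}_R(\Lambda,E(k))\otimes_\Lambda-$ is a left Quillen equivalence from the Gorenstein projective to the Gorenstein injective model structure on $\operatorname{Mod}\Lambda$.*

Next comes a converse to [DEH, Theorem A] for a class of commutative rings.

**Theorem C.** *Let $S$ be reduced and Cohen–Macaulay, and let $R=S[\varepsilon]$. The following are equivalent.*

1. *$R$ has a dualizing module.*
2. *$\operatorname{Mod}R$ has an $R$-linear Sharp–Foxby adjunction.*
3. *There is an $R$-linear triangle equivalence $\mathcal P(R)\simeq\mathcal I(R)$.*

*If $S$ is a one-dimensional local domain of mixed characteristic, "$R$-linear" may be omitted.*

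**Corollary D.** *For each prime $p$ there are one-dimensional Cohen–Macaulay local rings $R_0$ and $R_1$ without dualizing complexes, both with completion $\mathbb Z_p[y,z,\varepsilon]/(y^2,yz,z^2,\varepsilon^2)$, such that*
$$\mathcal P(R_0)\not\simeq\mathcal I(R_0),\qquad \mathcal P(R_1)\simeq\mathcal I(R_1)\neq0$$
*as triangulated categories.*

Dimension one is the least possible, since commutative artinian rings have dualizing modules. A different pathology of Gorenstein injectives in dimension one appears in [HLZ].

Finally, in the generality of [DEH], only a small part of a Sharp–Foxby adjunction is needed for the triangle equivalence.

**Theorem E.** *Let $\mathcal A$ be a bicomplete abelian category with enough projectives and injectives. Suppose the objects of finite projective dimension and those of finite injective dimension form equivalent exact categories. Then $\mathcal P(\mathcal A)\simeq\mathcal I(\mathcal A)$ as triangulated categories, and both finitistic dimensions of $\mathcal A$ are finite. In particular, the finitistic hypotheses in [DEH, Theorem B] are redundant.*

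Theorem A characterizes closed sets. It does not exclude that an individual algebra satisfies the equivalence for other reasons.

## 2. Preliminaries

Modules are left modules unless stated otherwise, and complexes are cohomological. We identify $\mathcal P(\Lambda)$ and $\mathcal I(\Lambda)$ with the homotopy categories of totally acyclic complexes when convenient. Let $\Lambda$ be a Noether $R$-algebra.

**(F1)** Flat $R$-modules have finite projective dimension (Jensen; Raynaud–Gruson [RG]).

**(F2)** The categories $\mathsf K(\operatorname{Inj}\Lambda)$ and $\mathsf K(\operatorname{Proj}\Lambda)$ are compactly generated [Kr, J, N]. Their compact objects are as follows. Let $\mathsf D^f(\Lambda)$ be the derived category of complexes with finitely generated total cohomology.

- Injective resolution $M\mapsto\mathbf iM$ is an equivalence from $\mathsf D^f(\Lambda)$ onto the compact objects of $\mathsf K(\operatorname{Inj}\Lambda)$.
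- The functor $N\mapsto \mathbf cN=\operatorname{Hom}_{\Lambda^{op}}(\mathbf pN,\Lambda)$ is an anti-equivalence from $\mathsf D^f(\Lambda^{op})$ onto the compact objects of $\mathsf K(\operatorname{Proj}\Lambda)$. Here $\mathbf pN$ is a resolution by finitely generated projectives.

For bounded $M$ and $N$,
$$\operatorname{Hom}^*(\mathbf iM,X)=H^*\operatorname{Hom}_\Lambda(M,X),\qquad \operatorname{Hom}^*(\mathbf cN,P)=H^*(N\otimes_\Lambda P).$$

**(F3)** Let $K$ be the Koszul complex on generators of $\mathfrak a$. Call an object $X$ of one of these homotopy categories, or of $\mathsf D(R)$, *torsion* if $\operatorname{Hom}^*(C,X)$ is $\mathfrak a$-power torsion for every compact $C$.

For torsion $X$, the vanishing of $\operatorname{Hom}^*(K\otimes C,X)$ implies that of $\operatorname{Hom}^*(C,X)$. To see this, remove the Koszul generators one at a time: none can act bijectively on a nonzero torsion module. Hence the torsion objects form the localizing subcategory generated by the compact objects $K\otimes C$; compare [BIK].

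**(F4)** Put $E_{\mathfrak p}=\operatorname{Hom}_R(\Lambda,E(R/\mathfrak p))$. On either side, every injective $\Lambda$-module is a summand of a direct sum of modules $E_{\mathfrak p}$.

An acyclic complex $P$ of projectives is totally acyclic if and only if every $E_{\mathfrak p}\otimes_\Lambda P$ is acyclic. "If" is [ŠŠ, Theorem 4.4]. For "only if", the character module of $E_{\mathfrak p}$ is induced from a flat $R$-module, so it has finite projective dimension by (F1).

**(F5)** By (F4), the AC-notions of [BGH] agree with the usual Gorenstein notions for $\Lambda$. So [BGH, §§4–8] gives two abelian model structures on $\operatorname{Ch}\Lambda$.

- In the projective one, every object is fibrant, and the cofibrant objects are the totally acyclic complexes of projectives.
- In the injective one, every object is cofibrant, and the fibrant objects are the totally acyclic complexes of injectives.

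Contractible complexes are trivial in both. These model structures are Quillen equivalent, respectively, to the Gorenstein projective and Gorenstein injective model structures on $\operatorname{Mod}\Lambda$, which are defined in the same way using Gorenstein modules.

**(F6)** (Lyu [Ly, §5].) If a noetherian ring $A$ is $I$-adically complete, then $A$ has a dualizing complex if and only if $A/I$ has one.

## 3. Duality along the singular locus suffices

We prove (1)⇒(2) of Theorem A by carrying out the method of [IK] inside the torsion subcategories.

By (F6), the $\mathfrak a$-adic completion $\widehat R$ has a dualizing complex. Let $\omega'$ be its minimal injective resolution, and put $\omega=\Gamma_{\mathfrak a}\omega'$. This is a bounded complex of injective $R$-modules. Its indecomposable summands are the $E(R/\mathfrak p)$ with $\mathfrak p\supseteq\mathfrak a$, each occurring exactly once. Put
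$$(-)^\dagger=\operatorname{Hom}_R(-,\omega),\qquad D=\Lambda^\dagger.$$
Then $D$ is a bounded complex of bimodules that are injective on each side. It defines a coproduct-preserving $R$-linear functor
$$F=D\otimes_\Lambda-:\mathsf K(\operatorname{Proj}\Lambda)\to\mathsf K(\operatorname{Inj}\Lambda).$$

Let $\mathsf D^f_{\mathfrak a}\subseteq\mathsf D^f$ consist of the complexes with $\mathfrak a$-power torsion cohomology.

**Lemma 3.1.** *$F$ restricts to an equivalence of the torsion subcategories. For torsion $P$ and bounded $N\in\mathsf D^f_{\mathfrak a}(\Lambda^{op})$,*
$$H^*(N\otimes_\Lambda P)\cong H^*\operatorname{Hom}_\Lambda(N^\dagger,FP).\tag{1}$$

*Proof.* On modules killed by a power of $\mathfrak a$, the functor $\dagger$ equals $\operatorname{Hom}_{\widehat R}(-,\omega')$. By biduality over $\widehat R$ and induction on cohomological amplitude, $\dagger$ is a duality between $\mathsf D^f_{\mathfrak a}(\Lambda^{op})$ and $\mathsf D^f_{\mathfrak a}(\Lambda)$.

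Since $D$ is bounded, there are natural isomorphisms
$$F(\mathbf cN)\cong\operatorname{Hom}_R(\mathbf pN,\omega)\cong\mathbf i(N^\dagger).$$
By (F3), the objects $\mathbf cN$ and $\mathbf i(N^\dagger)$, for $N\in\mathsf D^f_{\mathfrak a}(\Lambda^{op})$, are compact generators of the two torsion subcategories. The functor $F$ preserves coproducts and is an equivalence on these generators. It is therefore an equivalence of the torsion subcategories. Formula (1) follows from (F2). ∎

**Lemma 3.2.** *Assume $\operatorname{Sing}\Lambda\subseteq V(\mathfrak a)$.*

*(a) A complex $P$ of projectives is totally acyclic if and only if it is torsion and $N\otimes_\Lambda P$ is acyclic for $N=K\otimes_R\Lambda$ and $N=K\otimes_RD$.*

*(b) A complex $X$ of injectives is totally acyclic if and only if it is torsion and $\operatorname{Hom}_\Lambda(M,X)$ is acyclic for $M=K\otimes_R\Lambda$ and $M=K\otimes_RD$.*

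*Proof.* Suppose $P$ and $X$ are totally acyclic. At a prime $\mathfrak p\not\supseteq\mathfrak a$, every object of $\mathsf D^f$ becomes perfect. The groups in (F2) therefore vanish after localizing at $\mathfrak p$, so $P$ and $X$ are torsion. The other conditions hold because $K\otimes\Lambda$ and $K\otimes D$ are bounded complexes of projectives and injectives, respectively.

Conversely, assume the stated conditions. By (F3), $P$ and $X$ are acyclic. By (F4), it remains to prove that $E_{\mathfrak p}\otimes_\Lambda P$ and $\operatorname{Hom}_\Lambda(E_{\mathfrak p},X)$ are acyclic for every $\mathfrak p$.

If $\mathfrak p\not\supseteq\mathfrak a$, then $E_{\mathfrak p}$ has finite projective dimension on each side over $\Lambda_{\mathfrak p}$, hence over $\Lambda$ by (F1). Both complexes are then acyclic.

If $\mathfrak p\supseteq\mathfrak a$, use (F1) to choose a bounded complex $L$ of projective $R$-modules representing $\mathbf R\Gamma_{\mathfrak p}R_{\mathfrak p}$. Then $L\otimes_R\omega$ is quasi-isomorphic to $\Gamma_{\mathfrak p}\omega_{\mathfrak p}$, which is a shift of $E(R/\mathfrak p)$. Both are bounded complexes of injectives, so they are homotopy equivalent. Applying $\operatorname{Hom}_R(\Lambda,-)$ shows that $L\otimes_RD$ is homotopy equivalent, as a complex of bimodules, to a shift of $E_{\mathfrak p}$.

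By (F3), $L$ belongs to the localizing subcategory of $\mathsf D(R)$ generated by $K$. Our hypotheses thus imply that
$$L\otimes_R(D\otimes_\Lambda P)\quad\text{and}\quad\operatorname{Hom}_R(L,\operatorname{Hom}_\Lambda(D,X))$$
are acyclic. Up to shift and homotopy, these are the required complexes. ∎

**Proof of Theorem A, (1)⇒(2).** The duality $\dagger$ interchanges $K\otimes\Lambda$ and $K\otimes D$ up to shift. By Lemmas 3.1 and 3.2, $F$ restricts to an $R$-linear triangle equivalence $\mathcal P(\Lambda)\to\mathcal I(\Lambda)$.

Now regard $D\otimes_\Lambda-$ as a functor from the projective to the injective model structure on $\operatorname{Ch}\Lambda$. Its right adjoint is $\operatorname{Hom}_\Lambda(D,-)$. Cofibrations in the source are degreewise split, so they go to monomorphisms. Trivial cofibrations have contractible cokernels, and contractibility is preserved. Thus the functor is left Quillen. Its derived functor is the equivalence just constructed, so it is a Quillen equivalence. Combine this with (F5). ∎

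**Proof of Corollary B.** Take $\mathfrak a=\mathfrak m$ and $\omega=E(k)$, so that $D$ is a bimodule. By (F4), $\operatorname{Tor}_1^\Lambda(D,-)$ vanishes on Gorenstein projectives. Also, $D\otimes_\Lambda-$ sends projectives to injectives. Hence it is left Quillen on $\operatorname{Mod}\Lambda$. It commutes with taking cokernels of differentials, so its derived functor is again the equivalence $F$. ∎

## 4. Recovering duality from an equivalence

Fix $n\ge1$ and a nonzero reduced ring $S$. Write $\Lambda=\Lambda_n(S)$, $\mathcal P=\mathcal P(\Lambda)$ and $\mathcal I=\mathcal I(\Lambda)$.

### Periodic complexes

A $\Lambda$-module is a *periodic complex*: a $\mathbb Z/n$-graded $S$-module $G$ with a degree-one map $d$ satisfying $d^2=0$. Write $HG=\ker d/\operatorname{im}d$, and let $\widetilde G$ be the associated $\mathbb Z$-graded complex. A bounded complex $W$ has a *fold* $\overline W$, obtained by reducing degrees modulo $n$.

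The cone of the identity of $G[-1]$ gives an $S$-split exact sequence
$$0\to G[-1]\to C(G)\to G\to0.\tag{2}$$
The projective (injective) $\Lambda$-modules are the contractible periodic complexes of projective (injective) $S$-modules. They are both induced and coinduced from graded $S$-modules. Splicing the sequences (2) therefore shows that every periodic complex of projectives (injectives) is Gorenstein projective (injective).

Thus the periodic homotopy categories are full triangulated subcategories
$$\mathsf K_n(\operatorname{Proj}S)\subseteq\mathcal P,\qquad\mathsf K_n(\operatorname{Inj}S)\subseteq\mathcal I.$$
Coproducts in $\mathcal P$ are direct sums. Direct sums and products of periodic complexes of injectives are their coproducts and products in $\mathcal I$.

If $V$ is a graded injective $S$-module with zero differential, homotopy classes of maps $G\to V$ correspond to graded maps $HG\to V$. In particular, for $G\in\mathcal I$,
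$$\operatorname{Hom}_{\mathcal I}(G,V)=\operatorname{Hom}_{\rm gr}(HG,V).\tag{3}$$

Let $\mathcal E(G)$ be the $\mathbb Z$-graded endomorphism complex of $G$. Its degree-$j$ part consists of the linear maps of degree $j$ modulo $n$, and $\partial f=df-(-1)^jfd$. For $S$ placed in degree zero, $H^*\mathcal E(S)=S[v^{\pm1}]$ with $|v|=n$.

**Proposition 4.1.** *Let $\Psi:\mathcal P\to\mathcal I$ be a triangle equivalence. Assume one of the following.*

- **(L)** *$\Psi$ is $S$-linear.*
- **(M)** *$S$ is a one-dimensional local domain of characteristic zero and residue characteristic $p>0$.*

*Put $G=\Psi(S)$. Then $HG$ is a finitely generated faithful $S$-module. For every maximal ideal $\mathfrak m$, with $A=\widehat{S_{\mathfrak m}}$, there is an integer $j$ such that*
$$A\otimes_S\widetilde G\cong\bigoplus_{l\in\mathbb Z}\omega_A[-j-ln]\quad\text{in }\mathsf D(A).\tag{4}$$
*Here $\omega_A$ is the normalized dualizing complex of $A$.*

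*Proof.* Let $S'=\operatorname{End}_{\mathcal I}(G)$. This is an $S$-algebra, and $\Psi$ gives an isomorphism of rings $S\cong S'$. In case (M), that isomorphism need not be the structure map. The graded endomorphism ring of $G$ is $S'[v^{\pm1}]$, and it is reduced.

**Step 1: $HG$ is finitely generated.**

The object $S$ is compact in $\mathcal P$. By (3), $\operatorname{Hom}_S(HG,-)$ therefore commutes with direct sums of injectives.

Suppose $HG$ contained a strictly increasing chain $N_1\subset N_2\subset\cdots$ with union $N$. The natural map $N\to\bigoplus_iE(N/N_i)$ would extend to $HG$ and have infinitely many nonzero components. This is impossible.

**Step 2: $HG$ is faithful over $S'$, and $S'$ is a module-finite $S$-subalgebra of the total ring of fractions $Q$ of $S$.**

Let $U$ be the set of nonzerodivisors in case (L), and the set of powers of $p$ in case (M). In both cases $Q=U^{-1}S$ is a finite product of fields, and $\Psi$ commutes with multiplication by elements of $U$.

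Let $Y$ be the fold of a finite projective resolution of $Q$. The cone of $Y\to Q$ is a finite extension of contractible complexes. Hence homotopy classes from a periodic complex of projectives to $Y$ agree with those to $Q$. This gives
$$\operatorname{Hom}_{\mathcal P}(S,Y)=Q=\operatorname{End}_{\mathcal P}(Y).$$

The set $U$ acts invertibly on $\Psi Y$. If $X$ is a complete injective resolution of $\Psi Y$, then $X\to U^{-1}X$ is a homotopy equivalence by (F2). Thus $\Psi Y$ is isomorphic to a periodic complex of $Q$-modules. Since $Q$ is semisimple, it is isomorphic to a graded $Q$-module $V$ with zero differential. By (3),
$$\operatorname{Hom}_{\rm gr}(HG,V)\cong\operatorname{Hom}_{\mathcal P}(S,Y)$$
is a faithful $S'$-module. Therefore $S'$ embeds in $\operatorname{End}_S(HG)$ and is module-finite over $S$.

In case (L), $S'=S$. In case (M), $\operatorname{End}(V)\cong\operatorname{End}(Y)$ is a field, so $V$ is one-dimensional over $Q$. The displayed module has rank one over $\operatorname{End}(V)=Q$, and its faithful $S'$-action gives an $S$-algebra embedding $S'\subseteq Q$.

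Fix a nonzerodivisor $\gamma\in S$ with $\gamma S'\subseteq S$.

**Step 3: $G$ is injective as an $S$-module.**

Let $\Sigma$ be the suspension of $\mathcal I$, and consider the autoequivalence $\Theta=\Sigma\circ[-1]$. Gorenstein injectives are closed under extensions, so (2) gives a morphism $u:G\to\Theta G$ with cone $\Sigma C(G)$. Since $\Theta^{2n}G\cong\Sigma^{2n}G\cong G$, we obtain an element
$$a:\ G\xrightarrow{u}\Theta G\xrightarrow{\Theta u}\cdots\longrightarrow\Theta^{2n}G\cong G$$
of $S'$.

The functors $\Sigma^{\pm1}$ and $[-1]$ preserve the condition $H=0$. Each $\Theta^iu$ therefore induces a bijection on $H$, so $aHG=HG$. As $HG$ is finitely generated and faithful over the commutative ring $S'$, the determinant trick shows that $a$ is a unit.

Consequently $u$ is a split monomorphism and $\Theta^{2n-1}u$ is a split epimorphism. So $u$ is invertible, and $C(G)$ is an injective $\Lambda$-module. Its underlying $S$-module $G\oplus G[-1]$ is injective.

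We now have $G\in\mathsf K_n(\operatorname{Inj}S)$ and
$$H^*\mathcal E(G)=S'[v^{\pm1}].\tag{5}$$

Fix a maximal ideal $\mathfrak m$ with residue field $k$. Let $\mathbf x$ generate $\mathfrak m$ in case (L), and put $\mathbf x=p$ in case (M). In the rest of the proof, $K$ is the Koszul complex on $\mathbf x$. Taking iterated cones gives $\Psi(\overline K)\cong K\otimes_SG$. Call this object $Z$.

**Step 4: $H\operatorname{Hom}_S(k,G)$ is finite-dimensional.**

We compare products with coproducts, as in the theory of product-complete modules [KS].

Let $I$ be a set. The module $S^I$ is flat, so its reduction over the artinian local ring $S/(\mathbf x)$ is free. Lift a basis to a map $S^{(J)}\to S^I$. This map is an isomorphism after applying $k\otimes_S^{\mathbf L}-$. Since $K$ has finite-length cohomology supported at $\mathfrak m$, the induced map $\phi:K^{(J)}\to K^I$ is a quasi-isomorphism.

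The cone of $\phi$ is a bounded acyclic complex of flat modules, hence a finite extension of contractible complexes of flat modules. By (F1), its fold has finite projective dimension over $\Lambda$.

Let $M\in\mathcal P$ have complete projective resolution $T$. The Tate cohomology functor $H^*\operatorname{Hom}_\Lambda(T,-)$ preserves products and vanishes on modules of finite projective dimension. In degree zero it is $\underline{\operatorname{Hom}}(M,-)$. Applying it to the fold of
$$0\to K^{(J)}\to K^I\oplus\operatorname{Cone}(1_{K^{(J)}})\to\operatorname{Cone}\phi\to0$$
gives, naturally in $M$,
$$\operatorname{Hom}_{\mathcal P}(M,\overline K^{(J)})\cong\operatorname{Hom}_{\mathcal P}(M,\overline K)^I.$$
So $\overline K^{(J)}$ is a product of $I$ copies of $\overline K$ in $\mathcal P$. Applying $\Psi$ yields a homotopy equivalence $Z^{(J)}\to Z^I$.

The functor $\beta=H\operatorname{Hom}_S(k,-)$ preserves direct sums and products. Take $I=\beta(Z)$. The tautological element $(z)_{z\in I}$ of $\beta(Z)^I$ has a preimage in $\beta(Z)^{(J)}$. The finitely many nonzero coordinates of this preimage generate $\beta(Z)$ over $\operatorname{End}_{\mathcal I}(Z)$.

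That ring is module-finite over $S$, by (5) and because $Z$ is finitely built from $G$. Hence $\beta(Z)$ is finite-dimensional. As $\mathbf x$ kills $k$, the space $\beta(G)$ is a summand of $\beta(Z)$.

**Step 5: reduction to a periodic complex of finite rank.**

Write $\operatorname{Hom}_S(k,G)=W_0\oplus W\oplus dW$, where $dW_0=0$ and $d$ is injective on $W$. Choose a graded injective hull $E_W\subseteq\Gamma_{\mathfrak m}G$ of $W$. The chain map $(x,y)\mapsto x+dy$ from the contractible complex $E_W\oplus E_W[-1]$ to $\Gamma_{\mathfrak m}G$ is injective on socles. It is therefore injective, and it splits because its source is an injective $\Lambda$-module.

A complement $G_0$ is a sum of $\rho=\dim W_0<\infty$ copies of $E(k)$, with differential zero on its socle. By Matlis theory,
$$G_0=P\otimes_AE(k),\qquad\mathcal E(G_0)=\mathcal E_A(P),$$
where $P$ is a periodic complex of free $A$-modules of total rank $\rho$, and $dP\subseteq\mathfrak mP$.

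Restriction to $G_0$, followed by projection from $\Gamma_{\mathfrak m}G$ onto $G_0$, defines an $S$-linear chain map $\kappa:\mathcal E(G)\to\mathcal E_A(P)$. It satisfies
$$\kappa(1)=1,\qquad\kappa(df)=d\kappa(f),\qquad\kappa(fd)=\kappa(f)d.$$

The map $K\otimes\kappa$ is a quasi-isomorphism. Indeed, $\mathcal E(\Gamma_{\mathfrak m}G)\to\mathcal E(G_0)$ is a homotopy equivalence. The map $\mathcal E(G)\to\mathcal E(\Gamma_{\mathfrak m}G)$ is surjective, and its kernel is the Hom complex from $G/\Gamma_{\mathfrak m}G$ to $G$. Each term of this kernel becomes acyclic on tensoring with $K$, since $K\otimes E(S/\mathfrak q)$ is acyclic for $\mathfrak q\ne\mathfrak m$. As $K$ is bounded, the whole kernel becomes acyclic.

It follows that the cone of $A\otimes_S\mathcal E(G)\to\mathcal E_A(P)$ becomes acyclic on tensoring with $K$. Its cohomology modules are finitely generated over $A$, so Nakayama's lemma shows that it is acyclic. Therefore
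$$H^i\mathcal E_A(P)\cong\begin{cases}A\otimes_SS'&n\mid i,\\0&n\nmid i,\end{cases}\tag{6}$$
with $1\otimes1$ corresponding to the identity in degree zero. In particular, $\rho\ge1$.

**Step 6: $P$ has rank one and zero differential.**

We use the principle that rigid objects are gradable; compare [KMV]. Let $s$ be a variable and put $t=1+s$. We first show that $td$ and $d$ are conjugate in $\operatorname{End}_S(G)[[s]]$, by a degree-zero element congruent to $1$ modulo $s$.

Suppose a conjugate of $td$ has the form $d+s^N\sum_{i\ge0}\delta_is^i$ with $N\ge1$. Its square is zero. The coefficients of $s^N$ and $s^{2N}$ in the square give
$$\partial\delta_0=0,\qquad\delta_0^2=-\partial\delta_N.$$
The ring (5) is reduced, so $\delta_0=dh-hd$ for some $h$ of degree zero. Conjugating by $1+s^Nh$ increases $N$. These conjugations converge $s$-adically, which proves the claim.

Applying $\kappa$ coefficientwise gives a degree-zero automorphism $g$ of the $A[[s]]$-module $P[[s]]$ with
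$$gd=t\,dg.$$

Localize $A[[s]]$ at $\mathfrak mA[[s]]$. Choose a flat local map from this localization to a complete noetherian local ring $B$ with algebraically closed residue field $\ell$ [EGA, $0_{\rm III}$.10.3.1]. Then $B$ is faithfully flat over $A$. Since $k((s))\subseteq\ell$, the element $t$ has infinite order in $\ell^\times$.

Hensel's lemma, applied to the characteristic polynomial of $g$, gives a finite decomposition into graded free modules
$$B\otimes_AP=\bigoplus_{\nu\in\ell^\times}P_\nu,$$
where $g$ has the single residual eigenvalue $\nu$ on $P_\nu$. The relation $gd=t\,dg$ implies $dP_\nu\subseteq P_{t\nu}$. Say that a map has *weight* $\alpha$ if it sends each $P_\nu$ into $P_{\alpha\nu}$. Since $d$ has weight $t$, every weight component of a coboundary is a coboundary.

Take any $\nu$ with $P_\nu\ne0$. Choose $i,i'\ge0$ maximal such that $P_\lambda$ and $P_\mu$ are nonzero, where $\lambda=t^i\nu$ and $\mu=t^{-i'}\nu$. Choose homogeneous bases of the summands. Let $f$ be a matrix unit sending a basis vector of $P_\mu$ to a basis vector of $P_\lambda$.

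By maximality, $df=fd=0$. The cocycle $f$ is not a coboundary, since coboundaries vanish over $\ell$. By (6) and flat base change, $f$ has degree zero and defines a nonzero class in $B\otimes_SS'$. As $\gamma S'\subseteq S$, there is $b\in B$ such that
$$\gamma f-b\cdot1\quad\text{is a coboundary.}\tag{7}$$

If $\lambda\ne\mu$, taking the component of weight $\lambda/\mu$ shows that $\gamma f$ is a coboundary. This is impossible, because $\gamma$ is a nonzerodivisor on $B\otimes_SS'$ by flatness. Thus $i=i'=0$, so $P_{t\nu}=0$ and $dP_\nu=0$.

Since $\nu$ was arbitrary, $d=0$ on $B\otimes_AP$, and hence on $P$. Now (7) says that $\gamma f=b\cdot1$. Here $f$ is a matrix unit and $\gamma\neq0$ in $B$, so $\rho=1$.

**Step 7: conclusion.**

Local cohomology can be computed on any complex of injectives, since the Čech complex is bounded. Steps 5 and 6 therefore give
$$\mathbf R\Gamma_{\mathfrak m}(A\otimes_S\widetilde G)\cong\bigoplus_lE(k)[-j-ln]$$
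for some $j$. As $\mathbf R\Gamma_{\mathfrak m}\omega_A\cong E(k)$, the two sides of (4) become isomorphic under $\mathbf R\Gamma_{\mathfrak m}$.

Both sides have finitely generated cohomology in each degree, so both are derived complete. The functor $\mathbf R\Gamma_{\mathfrak m}$ is fully faithful on derived complete complexes [DG]. This proves (4). ∎

## 5. The converses and the counterexample

**End of the proof of Theorem A.** The algebra $\Lambda_n(S)$ vanishes outside $V(\mathfrak a)$, so (2) implies (3).

Assume (3), and take $G$ from Proposition 4.1(L). Put $e=\dim S$. Since $HG$ is faithful and finitely generated, for each minimal prime $\mathfrak q$ we can choose an integer $c_{\mathfrak q}$ with $H^{c_{\mathfrak q}}(\widetilde G)_{\mathfrak q}\ne0$. Since $n>r(2e+1)$, some integer $c$ lies, modulo $n$, outside all the intervals $[c_{\mathfrak q}-e,c_{\mathfrak q}+e]$. Put
$$\Omega=\tau^{\ge c}\tau^{\le c+n}\widetilde G\in\mathsf D^f(S).$$

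Let $\mathfrak m$ be maximal, and choose a minimal prime $\mathfrak q\subseteq\mathfrak m$. The summands in (4) have cohomology in the intervals $[j+ln-e,j+ln]$. One of these intervals contains $c_{\mathfrak q}$, so none meets $c+n\mathbb Z$. Exactly one lies between $c$ and $c+n$. Hence $A\otimes_S\Omega$ is a shift of $\omega_A$.

Thus $\operatorname{Ext}^*_S(S/\mathfrak m,\Omega)$ is one-dimensional for every $\mathfrak m$. Since $\dim S<\infty$, this makes $\Omega$ a dualizing complex [H, V.3.4 and V.8.2]. The kernel of $R/\mathfrak a\to S$ is nilpotent, so (F6) gives (1). ∎

**Proof of Theorem C.** The implications (1)⇒(2)⇒(3) are [DEH, Example 3.6 and Theorem A].

Given an equivalence, apply Proposition 4.1 with $n=1$. Use case (L) if the equivalence is $R$-linear, and case (M) for the last assertion. Each $A$ is Cohen–Macaulay, so (4) says that $A\otimes_SHG$ is its canonical module. Hence $HG$ is a dualizing module for $S$, and $\operatorname{Hom}_S(R,HG)$ is one for $R$. ∎

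**Proof of Corollary D.** We use Lech's theorem [Le]: a complete noetherian local ring of positive depth, in which every nonzero integer is a nonzerodivisor, is the completion of a noetherian local domain.

Put $T=\mathbb Z_p[y,z]/(y,z)^2$. Choose local domains $S$ and $R_1$ with completions $T$ and $T[\varepsilon]$, and put $R_0=S[\varepsilon]$. Both $R_i$ are one-dimensional Cohen–Macaulay local rings with completion $T[\varepsilon]$.

Neither has a dualizing complex, by the formal-fibre argument of Ferrand–Raynaud [FR]. Indeed, a dualizing complex would give a canonical module. This module would become free over the artinian Gorenstein local ring $R_i[1/p]$. After completing, we would obtain a free canonical module of $T[\varepsilon][1/p]$. But that artinian local ring has a two-dimensional socle.

The domain $S$ has mixed characteristic, so Theorem C gives $\mathcal P(R_0)\not\simeq\mathcal I(R_0)$. The domain $R_1$ has an isolated singularity, so Corollary B gives $\mathcal P(R_1)\simeq\mathcal I(R_1)$.

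Finally, $T$ is a nonfree totally reflexive $T[\varepsilon]$-module. So the finite-length module $T/pT$ has finite G-dimension and infinite projective dimension over $T[\varepsilon]$. Both dimensions are invariant under completion, so the same holds over $R_1$. A high syzygy of this module is a nonzero object of $\mathcal P(R_1)$. ∎

## 6. Proof of Theorem E

Let $\Phi:\mathcal W^\pi\to\mathcal W^\iota$ be the given equivalence from the objects of finite projective dimension to those of finite injective dimension. The exact category $\mathcal W^\pi$ has enough projectives, namely those of $\mathcal A$. Dually, $\mathcal W^\iota$ has enough injectives. In both, Ext agrees with Ext in $\mathcal A$.

The injective dimensions of the objects $\Phi P$, for $P$ projective, have a common bound $e$. Otherwise, choose $P_i$ with $\operatorname{id}\Phi P_i\ge i$; then $\Phi(\bigoplus P_i)$ would have infinite injective dimension.

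Every object of $\mathcal W^\iota$ has a finite resolution by objects $\Phi P$, so it has injective dimension at most $e$. Thus $\operatorname{Ext}^{e+1}$ vanishes on both exact categories, and both finitistic dimensions are at most $e$.

Every complex over $\mathcal W^\pi$ now has a resolution of length at most $e$ by complexes of projectives, and is quasi-isomorphic to its totalization. By the horseshoe lemma, every acyclic complex over $\mathcal W^\pi$ has such a resolution by contractible complexes of projectives. Hence all maps from complexes of projectives to acyclic complexes over $\mathcal W^\pi$ are null-homotopic. These facts and their duals give
$$\mathsf K(\operatorname{Proj}\mathcal A)\simeq\mathsf D(\mathcal W^\pi)\simeq\mathsf D(\mathcal W^\iota)\simeq\mathsf K(\operatorname{Inj}\mathcal A),$$
and the equivalences identify the subcategories of bounded complexes.

In each homotopy category, the totally acyclic complexes are exactly the objects that are both left and right orthogonal to all bounded complexes. Therefore $\mathcal P(\mathcal A)\simeq\mathcal I(\mathcal A)$.

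A Sharp–Foxby adjunction supplies $\Phi$ by [DEH, Remark 3.5], which gives the last assertion. ∎

## References

- [BGH] D. Bravo, J. Gillespie, M. Hovey, *The stable module category of a general ring*, arXiv:1405.5768.
- [BIK] D. Benson, S. Iyengar, H. Krause, *Local cohomology and support for triangulated categories*, Ann. Sci. ÉNS 41 (2008).
- [DEH] G. Dalezios, S. Estrada, H. Holm, *Quillen equivalences for stable categories*, arXiv:1610.02073.
- [DG] W. Dwyer, J. Greenlees, *Complete modules and torsion modules*, Amer. J. Math. 124 (2002).
- [EG] S. Estrada, J. Gillespie, *Quillen equivalences inducing Grothendieck duality for unbounded chain complexes of sheaves*, arXiv:2104.10783.
- [EGA] A. Grothendieck, *Éléments de géométrie algébrique III*, Publ. Math. IHÉS 11 (1961).
- [FR] D. Ferrand, M. Raynaud, *Fibres formelles d'un anneau local noethérien*, Ann. Sci. ÉNS 3 (1970).
- [H] R. Hartshorne, *Residues and Duality*, Lecture Notes in Math. 20 (1966).
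- [HLZ] Y. Hua, S.-J. Li, C. Zhang, *On the existence of Gorenstein injective covers*, arXiv:2610.18620.
- [IK] S. Iyengar, H. Krause, *Acyclicity versus total acyclicity for complexes over noetherian rings*, Doc. Math. 11 (2006).
- [J] P. Jørgensen, *The homotopy category of complexes of projective modules*, Adv. Math. 193 (2005).
- [KMV] B. Keller, D. Murfet, M. Van den Bergh, *On two examples by Iyama and Yoshino*, Compos. Math. 147 (2011).
- [Kr] H. Krause, *The stable derived category of a Noetherian scheme*, Compos. Math. 141 (2005).
- [KS] H. Krause, M. Saorín, *On minimal approximations of modules*, Contemp. Math. 229 (1998).
- [Le] C. Lech, *A method for constructing bad Noetherian local rings*, Lecture Notes in Math. 1183 (1986), 241–247.
- [Ly] S. Lyu, *Formal lifting of dualizing complexes and consequences*, arXiv:2311.18196.
- [N] A. Neeman, *The homotopy category of flat modules, and Grothendieck duality*, Invent. Math. 174 (2008).
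- [RG] M. Raynaud, L. Gruson, *Critères de platitude et de projectivité*, Invent. Math. 13 (1971).
- [ŠŠ] J. Šaroch, J. Šťovíček, *Singular compactness and definability for Σ-cotorsion and Gorenstein modules*, Selecta Math. 26 (2020).
- [WE] J. Wang, S. Estrada, *Homotopy equivalences and Grothendieck duality over rings with finite Gorenstein weak global dimension*, arXiv:2402.03010.
- [ZH] Y. Zheng, Z. Huang, *Triangulated equivalences involving Gorenstein projective modules*, Canad. Math. Bull. 60 (2017).
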